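# A short proof of the landing theorem for entire functions with bounded postsingular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benini and Rempe extended the Douady–Hubbard landing theorem to transcendental entire functions with bounded postsingular set, with filaments in place of external rays. We give a simpler proof. Near a repelling or parabolic periodic point, we perturb the local inverse branch to a map all of whose orbits pass through one finite set. Its cycles produce the periodic filaments landing at the point and also bound their number. The repelling and parabolic cases are treated together, and no cyclic order is needed.

## 1. Introduction

For a polynomial with connected Julia set, the Douady–Hubbard landing theorem links periodic external rays to periodic points. Each periodic ray lands at a repelling or parabolic point, and each such point receives a finite, positive number of periodic rays [Mi06, §18].

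Now let $f$ be a transcendental entire function. Its *postsingular set* $P(f)$ is the closure of the union of the orbits of its singular values, and its *escaping set* is $I(f)=\{z: f^n(z)\to\infty\}$. Even when $P(f)$ is bounded, $I(f)$ need not contain any arc [RRRS11].

### Filaments

Benini and Rempe replaced rays by subsets of $I(f)$ called *filaments* (originally *dreadlocks*); see Definition 2.4. Their main result [BR20, Theorem 8.1] is the following.

**Theorem 1.1 (Landing theorem for filaments).** *Let $f$ be a transcendental entire function with $P(f)$ bounded. Each periodic filament lands, and its landing point is a repelling or parabolic periodic point. At each repelling or parabolic periodic point, the number of periodic filaments that land is finite and nonzero.*

We give a new proof of this theorem, and also recover its topological form [BR20, Theorem 1.1].

**Theorem 1.2 (Landing at periodic points).** *For $f$ as above, let $z_0$ be a repelling or parabolic periodic point. There are $p\ge1$ and an unbounded connected set $A\subset I(f)$ such that:*

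- (a) *$\overline A=A\cup\{z_0\}$, and $\mathbb C\setminus\overline A$ is connected;*
- (b) *$f^p(A)=A$, and the sets $A,f(A),\dots,f^{p-1}(A)$ are pairwise disjoint;*
- (c) *$f^n\to\infty$ uniformly on $A\setminus U$, for each neighbourhood $U$ of $z_0$.*

*Sets with these properties that belong to different periodic points are disjoint.*

### Hairs and hyperbolic sets

A *periodic hair* is an injective curve $\gamma:\mathbb R\to I(f)$ with $\gamma(t)\to\infty$ as $t\to+\infty$ and $f^n(\gamma(t))=\gamma(t+1)$ for some $n\geq1$. It *lands* if $\gamma(t)$ converges as $t\to-\infty$. We identify hairs that have the same image.

The function $f$ is *criniferous* if each $z\in I(f)$ admits, for large $n$, arcs $\gamma_n$ from $f^n(z)$ to $\infty$ such that $f:\gamma_n\to\gamma_{n+1}$ is bijective and $\min_{\gamma_n}|w|\to\infty$. A *hyperbolic set* is a compact forward-invariant set on which $|(f^k)'|>1$ for some $k$.

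The next two results are [BR20, Theorems 1.4 and 8.2].

**Theorem 1.3 (Periodic hairs).** *For $f$ as above, each periodic hair lands at a repelling or parabolic periodic point. If $f$ is criniferous, the number of periodic hairs landing at any such point is finite and nonzero.*

**Theorem 1.4 (Hyperbolic sets).** *For $f$ as above, each point of a hyperbolic set is the landing point of a filament with bounded address. If the point is periodic, the address can be chosen periodic.*

We do not reprove the further results of [BR20], such as the equality of the periods of filaments landing together or the compact families of addresses associated with hyperbolic sets.

### Idea of the proof and earlier work

The difficult half of Theorem 1.1 is the second. In [BR20], a chain of auxiliary Jordan domains is used to control finite sets of addresses. König's lemma then gives a landing address, and a further argument gives a periodic one. The construction is adapted separately to parabolic points. Finiteness comes from a cyclic order on filaments, defined through prime ends. These steps remain even if one takes the shortcut of [BR20, Remark 8.4].

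We replace them by one map. Pull a point back towards $z_0$. If the orbit of the new point is too small at a prescribed time, *reset* it to a nearby iterated preimage of a fixed base point. Two observations drive the proof.

- The pullback moves points of the Julia set closer to $z_0$, whether $z_0$ is repelling or parabolic. So the small displacements caused by resets do no harm.
- Every orbit is reset infinitely often, and resets take values in a finite set. So the map has cycles, and only finitely many.

Several ingredients come from earlier work. Pulling back towards a repelling point while correcting by short pieces is the method of Przytycki [Pr94] and of Benini and Lyubich [BL14]. Pigeonhole arguments for pullbacks of curves appear in [SZ03] and [MB10]. The closest precedent is [BR20, §10], where finite addresses are lifted and then truncated. What is new here is to do this on points, by resetting, and to obtain both existence and finiteness from the resulting map.

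The first half of Theorem 1.1 follows the classical argument, as adapted in [Re08], [De14] and [BR20, §9]. Our proof of connectedness follows [Re07]. An alternative approach of Schleicher to Theorem 1.3 is mentioned in [BR20]; we have not seen it.

### Structure of the paper

Section 2 defines filaments and proves three elementary lemmas. Sections 3 and 4 prove the two halves of Theorem 1.1. Sections 5, 6 and 7, which are not needed for that theorem, prove Theorems 1.2, 1.3 and 1.4. No result of [BR20] is used.

### Notation and preliminaries

Throughout, $f$ is transcendental entire, $P=P(f)$ is bounded, and $J$ is the Julia set. A *large* point is one of sufficiently large modulus.

We have $f(P)\subset P$, and each $f^n$ is a covering over $\mathbb C\setminus P$. Also $\#P\ge2$, because a function with a single singular value $a$ has the form $a+e^{bz+c}$ and does not fix $a$.

Besides classical function theory and plane topology, we use the following results.

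- The set $J$ is unbounded and perfect, and repelling periodic points are dense in it. If $U$ is an open set meeting $J$ and $w$ has infinitely many preimages, then $w\in f^n(U)$ for all large $n$ [Be93].
- For every sufficiently large disc $D$ centred at $0$, the function $f$ is a universal covering on each component of $f^{-1}(\mathbb C\setminus\overline D)$, and
$$|zf'(z)/f(z)|\ge2\quad\text{whenever } f(z)\notin D. \tag{1.1}$$
Moreover, $I(f)\subset J$ [EL92, §2].
- *Snail lemma* [Mi06, Lemma 16.2]. Let $\psi$ be a holomorphic germ fixing $z_0$. If a path $\gamma$ avoids $z_0$, converges to $z_0$ and satisfies $\psi(\gamma(t))=\gamma(t+1)$, then $|\psi'(z_0)|<1$ or $\psi'(z_0)=1$.
- *Boundary bumping* [Na92, Theorem 5.6], in Section 5 only. If $E$ is a nonempty proper subset of a continuum, then the closure of each component of $E$ meets the relative boundary of $E$.

## 2. Fundamental tails and filaments

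We use the standard setting. Choose $D=\{|z|<\rho\}$ so large that it contains $P$ and $f(0)$, that (1.1) holds, and that the covering statement above applies also to a slightly smaller disc $\{|z|<\rho'\}\supset P$. Choose an arc $\delta$ from $\partial D$ to $\infty$, otherwise outside $\overline D$, with $f(\delta)\subset D$. Put
$$W=\mathbb C\setminus(\overline D\cup\delta).$$
Note that $z\in W$ whenever $z$ and $f(z)$ both lie outside $\overline D$.

By the Schoenflies theorem, a homeomorphism of the plane preserves $D$ and straightens $\delta$. So $W$ is simply connected and has the following properties.

- **(W1)** Each point of $\overline W$ has arbitrarily small neighbourhoods that meet $W$ in at most two components.
- **(W2)** Outside any given disc there is a domain $W'\subset W$ with $W\setminus W'$ bounded.
- **(W3)** A branch $\log$ of the logarithm on $W$, which we now fix, is bounded on bounded sets.

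Let $H=\{\operatorname{Re}\omega>\log\rho'\}$. By lifting, every branch $\phi$ of $f^{-n}$ on $W$ can be written as
$$\phi=\Phi\circ\log,\qquad \Phi:H\to\mathbb C\setminus P \text{ holomorphic},\qquad f^n\circ\Phi=\exp. \tag{2.1}$$
By (W3), $\phi$ maps bounded sets to bounded sets. Clearly $\phi(w)\to\infty$ as $w\to\infty$.

### Fundamental tails

The components of $f^{-n}(W)$ are the *fundamental tails of level $n$*. Those of level 1 are the *fundamental domains*. For a fundamental domain $F$, let $\phi_F:W\to F$ be the inverse of $f$. Since $F\cap\delta=\emptyset$, large points of $F$ lie in $W$.

Let $u=F_0\dots F_{n-1}$ be a word whose letters are fundamental domains. The composition $\phi_{F_0}\circ\dots\circ\phi_{F_{n-1}}$ is defined at all large points of $W$. By (W2), it agrees there with a unique branch $\phi_u$ of $f^{-n}$ on $W$. For the empty word, $\phi_u$ is the identity.

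Conversely, let $\phi$ be any branch of $f^{-n}$ on $W$. For large $w$, the points $\phi(w),\dots,f^n(\phi(w))$ lie outside $\overline D$, and hence in $W$. The first $n$ of them therefore lie in fundamental domains, which do not depend on $w$, by (W2).

So the tails of level $n$ are the pairwise disjoint sets $\tau_u=\phi_u(W)$ with $|u|=n$. By construction, $f\circ\phi_{Fu}=\phi_u$.

**Lemma 2.1 (Passing between levels).** *A bounded set meets only finitely many tails of each level. There is $R_0>\rho$ such that, for all words $u$ and all fundamental domains $F$,*
$$\phi_{uF}(f(z))=\phi_u(z)\qquad\text{whenever } z\in F \text{ and } |z|>R_0. \tag{2.2}$$

*Proof.* The map $f^n$ is a local homeomorphism at each point of $f^{-n}(\overline W)$. By (W1), every point of the plane thus has a neighbourhood meeting at most two tails of level $n$. The first claim follows by compactness.

Take $W'$ as in (W2), disjoint from $f(\overline D)$. The identity in (2.2) holds for large $z\in F$ by definition. Hence it holds on the component of $F\cap W$ containing $\phi_F(W')$. This component omits only a bounded part of $F$. It equals $F$ unless $F$ is one of the finitely many fundamental domains meeting $\overline D$. ∎

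The set $J$ contains a point outside $\overline D\cup f(\overline D)$, and any preimage of this point lies in $W\cap J$. Since $J$ is perfect, we can fix a non-periodic **base point** $\zeta\in W\cap J$. Write $\zeta_u=\phi_u(\zeta)$.

**Lemma 2.2 (Shrinking).** *If $E\subset W$ is bounded, the spherical diameter of $\phi_u(E)$ tends to zero as $|u|\to\infty$, uniformly in $u$.*

*Proof.* The maps $\Phi$ in (2.1) omit $P$, so they form a normal family. Also, $\log E$ is relatively compact in $H$. If the lemma fails, some sequence $\Phi_k$ of these maps, of levels $n_k\to\infty$, converges to a nonconstant holomorphic map $\Phi$.

We have $\Phi(\log\zeta)\in J$, since $J$ is closed. Let $\Delta\Subset H$ be a disc about $\log\zeta$. By Hurwitz's theorem, some neighbourhood $U$ of $\Phi(\log\zeta)$ lies in $\Phi_k(\Delta)$ for all large $k$. So the iterates $f^{n_k}$ are uniformly bounded on $U$. This is impossible, because $U$ contains a repelling periodic point. ∎

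Put $h(w)=|\log w|$ for $w\in W$. By (W3), $h(w)\to\infty$ if and only if $w\to\infty$.

**Lemma 2.3 (Growth).** *For each fundamental domain $F$, we have $h(f(z))\ge h(z)+1$ for all large $z\in F$.*

*Proof.* Write $\phi_F=\Phi\circ\log$. On the half-plane $\operatorname{Re}\omega>\log\rho$, the map $\Phi$ has no zeros, and $|\Phi'/\Phi|\le1/2$ by (1.1). So a branch $\Lambda$ of $\log\Phi$ is $\frac12$-Lipschitz there. By (W2), $\log\phi_F(w)-\Lambda(\log w)$ is constant for large $w$. Hence $h(z)\le\frac12h(f(z))+C$ for large $z\in F$, with $C$ depending on $F$. ∎

### Filaments

An *address* is an infinite sequence $s=F_0F_1\dots$ of fundamental domains. It is *bounded* if it has only finitely many different letters. We write $s|n$ for its prefix of length $n$ and $\sigma$ for the shift.

**Definition 2.4 (Filaments and landing).** The *filament* at address $s$ is
$$G_s=\{z\in I(f): z\in\tau_{s|n}\text{ for all large } n\}.$$
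It is *periodic* if $s$ is periodic. For bounded $s$, it *lands* at $z_0$ if $\zeta_{s|n}\to z_0$.

By Lemma 2.2, any other point of $W$ may replace $\zeta$ in the definition of landing.

These are the notions of [BR20, Definitions 4.2 and 6.4]. There, $f^n(z)$ is also required to lie eventually in the unbounded component of $F_n\setminus\overline D$. For escaping points this is automatic, by the proof of Lemma 2.1.

## 3. Periodic filaments land

**Theorem 3.1 (Landing of periodic filaments).** *If $\sigma^ps=s$, then $G_s$ lands at a repelling or parabolic fixed point of $f^p$.*

*Proof.* For each letter $F$ of $s=F_0F_1\dots$, choose $b_F\in F$ with $|b_F|>R_0$. Choose paths in $W$, namely $\alpha_F$ from $\zeta$ to $b_F$ and $\beta_F$ from $f(b_F)$ to $\zeta$. We can make these choices so that the paths avoid the countable set of periodic points.

Define $\gamma:[0,\infty)\to\mathbb C$ on $[n,n+1]$ to be $\phi_{s|n}\circ\alpha_{F_n}$ followed by $\phi_{s|(n+1)}\circ\beta_{F_n}$. The two pieces join up by (2.2). The path $\gamma$ contains no periodic point, and
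$$\gamma(n)=\zeta_{s|n},\qquad f^p(\gamma(t+p))=\gamma(t).$$

By Lemma 2.2, the spherical diameter of $\gamma([t,t+p])$ tends to zero. So every finite limit point of $\gamma$ is fixed by $f^p$. The limit set of $\gamma$ in the sphere is therefore countable. It is also connected, so it is a single point $z_0$.

Suppose that $z_0=\infty$. By the functional equation, $f^j(\gamma(t))\to\infty$ for every $j$. Each curve $f^j\circ\gamma$ then eventually lies in $f^{-1}(W)$, and so in a single fundamental domain. Lemma 2.3 gives $h(\gamma(t-p))\ge h(\gamma(t))+p$ for all large $t$. This is impossible, since $h\ge0$.

Thus $z_0$ is a fixed point of $f^p$. It lies in $J$, as the points $\zeta_{s|n}$ do, so it is not a critical point of $f^p$. The snail lemma, applied to the local inverse of $f^p$, shows that $z_0$ is repelling or parabolic. ∎

## 4. Landing at repelling and parabolic points

### Resetting

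Put $T_n=J\cap f^{-n}(W)$. The function $f$ maps $T_{n+1}$ to $T_n$ and deletes the first letter of the word labelling a tail. We define a second map that deletes the last letter and hardly moves points.

Fix $R\ge R_0$. For $z\in T_{n+1}\cap\tau_{uF}$, where $|u|=n$, set
$$r_n(z)=\begin{cases} z&\text{if } |f^n(z)|>R,\\ \zeta_u&\text{otherwise.}\end{cases}$$
In the second case we say that $z$ is *reset*.

**Lemma 4.1 (Properties of resetting).**

- (a) *$r_n$ maps $T_{n+1}\cap\tau_{uF}$ into $T_n\cap\tau_u$.*
- (b) *$f\circ r_{n+1}=r_n\circ f$ on $T_{n+2}$.*
- (c) *The spherical distance from $z$ to $r_n(z)$ tends to zero as $n\to\infty$, uniformly in $z\in T_{n+1}$.*

*Proof.* If $z$ is reset, (a) is clear. Otherwise (2.2) gives $z=\phi_{uF}(f^{n+1}(z))=\phi_u(f^n(z))$.

For (b), note that $r_{n+1}$ resets $z$ exactly when $r_n$ resets $f(z)$, and that $f(\zeta_{Fu})=\zeta_u$.

For (c), consider the finitely many $F$ that meet $\{|z|\le R\}$, and choose $b_F\in F$ with $|b_F|>R_0$ for each. Let $E\subset W$ be a bounded set containing $\zeta$, the points $b_F$ and $f(b_F)$, and $W\cap f(\{|z|\le R\})$. If $z\in\tau_{uF}$ is reset, then $z\in\phi_{uF}(E)$ and $r_n(z)\in\phi_u(E)$. These two sets share the point $\phi_{uF}(f(b_F))=\phi_u(b_F)$. Now apply Lemma 2.2. ∎

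For an iterate $g=f^q$, put
$$\chi_n=r_{nq}\circ\dots\circ r_{nq+q-1}:T_{(n+1)q}\to T_{nq}.$$
Then $\chi_n$ deletes the last $q$ letters, $g\circ\chi_{n+1}=\chi_n\circ g$, and (c) holds for $\chi_n$. We write $\chi^k$ for a composition of $k$ consecutive maps $\chi_n$.

### A self-map near the periodic point

Let $z_0$ be a repelling or parabolic periodic point. Choose $g=f^q$ fixing $z_0$ such that $|g'(z_0)|>1$ or $g'(z_0)=1$. Let $\psi$ be the local inverse of $g$ at $z_0$, and write $\|z\|=|z-z_0|$.

**Lemma 4.2 (Contraction on the Julia set).** *If $z\in J\setminus\{z_0\}$ is close to $z_0$, then $\|\psi(z)\|<\|z\|$.*

*Proof.* This is clear if $z_0$ is repelling. Otherwise, take $z_0=0$ and write $g(z)=z(1+az^m+O(z^{m+1}))$ with $a\neq0$. In the coordinate $w=-1/(maz^m)$, the map $g$ becomes $w\mapsto w+1+o(1)$. So large $w$ with $|\arg w|<3\pi/4$ correspond to points of the parabolic basin.

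Small nonzero $z\in J$ therefore satisfy $|\arg(az^m)|\le\pi/4$. For such $z$, the point $\psi(z)=z(1-az^m+O(z^{m+1}))$ has smaller modulus than $z$. ∎

Choose $B=\{\|z\|\le2\eta\}$ so small that $g$ is injective on $B$, that $\psi$ is defined on $B$, and that Lemma 4.2 holds there. Then $\psi$ maps the compact set $B\cap J$ into itself, and all $\psi$-orbits in this set converge to $z_0$. By compactness,
$$\varepsilon:=\min_{z\in B\cap J}\big(\max(\|z\|,\eta)-\|\psi(z)\|\big)\in(0,\eta].$$

Use the reset maps with some $R>\max(R_0,|z_0|)$, and put $B_n=B\cap T_{nq}$. Choose $N$ such that, for all $n\ge N$, the set $B_n$ is nonempty and $|\chi_n(z)-z|<\varepsilon$ on $B_{n+1}$. This is possible because $z_0\in J$, and by Lemma 4.1(c).

For $n\ge N$ we have $\psi(B_n)\subset B_{n+1}$, so we may define
$$\Theta_n=\chi_n\circ\psi\quad\text{on } B_n.$$
By the choice of $\varepsilon$,
$$\|\Theta_n(z)\|<\max(\|z\|,\eta). \tag{4.1}$$
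In particular, $\Theta_n$ maps $B_n$ into itself.

On $B_{n+1}$ we have $g\circ\Theta_{n+1}=\chi_n\circ g\circ\psi=\chi_n$. Since $g$ is injective on $B$, it follows that
$$\Theta_{n+1}(z)=\psi(\chi_n(z))\qquad\text{if } z\in B_{n+1}\text{ and }\chi_n(z)\in B. \tag{4.2}$$
Apply this to points of $\psi(B_n)$ to get the first of the following identities on $B_n$. The second follows from the first by induction on $k$.
$$\Theta_{n+1}\circ\psi=\psi\circ\Theta_n,\qquad \chi^k\circ\psi^k=\Theta_n^k. \tag{4.3}$$

Let $C_n$ be the set of periodic points of $\Theta_n$.

**Lemma 4.3 (Cycles).** *For $n\ge N$, every orbit of $\Theta_n$ is eventually periodic, and $1\le\#C_n\le\#C_N<\infty$.*

*Proof.* If a reset occurs in the evaluation of $\Theta_n(z)$, then $\Theta_n(z)$ belongs to the finite set
$$Z_n=B\cap\bigcup_{j=nq}^{nq+q-1}f^{-j}(\zeta).$$
If no reset occurs, then $\Theta_n(z)=\psi(z)$ and $|g^n(\psi(z))|>R$.

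An orbit with only finitely many resets would thus end as a $\psi$-orbit on which $|g^n|>R$. It would converge to $z_0$, giving $|z_0|=|g^n(z_0)|\ge R$, a contradiction. So every orbit visits $Z_n$ infinitely often. Hence every orbit is eventually periodic, and $C_n$ is finite and nonempty.

It remains to compare levels. Applying (4.1) to a point of maximal norm on a cycle shows that $\|x\|<\eta$ for all $x\in C_{n+1}$. So $\chi_n(x)\in B_n$ for such $x$. By (4.2), on $C_{n+1}$ we have
$$\psi\circ\chi_n=\Theta_{n+1},\qquad \Theta_n\circ\chi_n=\chi_n\circ\Theta_{n+1}.$$
Since $\Theta_{n+1}$ permutes $C_{n+1}$, the first identity shows that $\chi_n$ is injective on $C_{n+1}$. The second shows that $\chi_n(C_{n+1})\subset C_n$. ∎

### Existence and finiteness

*Proof of Theorem 1.1.* The first half is Theorem 3.1. For the second, let $z_0$ be as above.

*Existence.* Take $x\in C_N$, of period $k$, and put $x_j=\psi^{jk}(x)\in B_{N+jk}$. Let $u_j$ be the word of length $(N+jk)q$ with $x_j\in\tau_{u_j}$. By (4.3), $x_j$ is fixed by $\Theta_{N+jk}^k$, and so
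$$\chi^k(x_{j+1})=x_j,\qquad g^k(x_{j+1})=x_j.$$
Thus $u_j$ is obtained from $u_{j+1}$ by deleting the last $kq$ letters, and also by deleting the first $kq$ letters. The words $u_j$ are therefore prefixes of one address $s$, and $\sigma^{kq}s=s$.

With $w=g^N(x)\in W$, we have $\phi_{u_j}(w)=x_j\to z_0$. So the landing point of $G_s$, which exists by Theorem 3.1, is $z_0$.

*Finiteness.* Suppose that $G_s$ lands at $z_0$ and that $\sigma^{kq}s=s$. The points $y_n=\zeta_{s|nq}$ converge to $z_0$ and satisfy $g^k(y_{n+k})=y_n$. So for all large $n$ we have $y_n\in B_n$ and $y_{n+k}=\psi^k(y_n)$. By (4.3) and Lemma 4.1(a),
$$\Theta_n^{jk}(y_n)=\chi^{jk}(y_{n+jk})\in\tau_{s|nq}\qquad\text{for all } j\ge0.$$
For large $j$, this point lies in $C_n$. Hence $\tau_{s|nq}$ meets $C_n$ for all large $n$.

Given finitely many distinct addresses, their tails of level $nq$ are pairwise disjoint once $n$ is large. By Lemma 4.3, at most $\#C_N$ periodic filaments land at $z_0$. ∎

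## 5. The topology of landing filaments

Call an escaping point $z$ *remote* if $|f^n(z)|>R_0$ for all $n\ge0$. The orbit of a remote point lies in $W$, and hence in fundamental domains.

**Lemma 5.1 (Escaping points and addresses).**

- (a) *If $z$ is remote, with $f^n(z)\in F_n$ and $s=F_0F_1\dots$, then $\phi_u(z)\in G_{us}$ for every word $u$.*
- (b) *The filaments partition $I(f)$, and $f:G_s\to G_{\sigma s}$ is bijective.*
- (c) *A connected set on which $f^n\to\infty$ locally uniformly lies in one filament.*

*Proof.* Part (a) holds because (2.2) gives $\phi_u(z)=\phi_{u(s|n)}(f^n(z))$ for all $n$.

Each escaping point has the form $\phi_u(w)$ with $w$ remote, so it lies in a filament. Filaments are disjoint because tails of the same level are. The map $f$ sends $\tau_{s|(n+1)}$ injectively onto $\tau_{(\sigma s)|n}$, so it sends $G_s$ injectively into $G_{\sigma s}$. If $z\in G_{\sigma s}$ and $n$ is large, then $\phi_{s|(n+1)}(f^n(z))$ is a preimage of $z$, and it lies in $G_s$ by (a). This proves (b).

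For (c), let $z$ belong to the set and let $n$ be large. All nearby points $z'$ of the set lie in the same tail $\tau_u$ of level $n$ as $z$, and $f^n(z')$ is remote. By (a), their addresses begin with $u$. So each letter of the address is locally constant on the set, and hence constant. ∎

From now on we write $G=G_s$ and $\tau_n=\tau_{s|n}$.

**Proposition 5.2 (Closure and uniform escape).** *Let $s$ be bounded, and let $G$ land at $z_0\in\mathbb C$. For each neighbourhood $U$ of $z_0$, we have $G\setminus U\subset\tau_n$ for all large $n$, and $f^n\to\infty$ uniformly on $G\setminus U$. Moreover, $G\cup\{z_0,\infty\}$ is a continuum. In particular, $G$ is unbounded and $\overline G=G\cup\{z_0\}$.*

*Proof.* Choose $R\ge R_0$ such that Lemma 2.3 holds for $|z|>R$ in every letter of $s$. Put $E=W\cap f(\{|z|\le R\})$. By Lemma 2.2, there is $m$ such that $\phi_{s|n}(E)\subset U$ for $n\ge m$.

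If $n\ge m$ and $z\in\tau_{n+1}\setminus U$, then $f^{n+1}(z)\notin E$, so $|f^n(z)|>R$. Hence $z\in\tau_n$ by (2.2), and $h(f^{n+1}(z))\ge h(f^n(z))+1$. By induction,
$$z\in\tau_k\setminus U \text{ and } m\le n\le k\quad\Longrightarrow\quad z\in\tau_n\text{ and } h(f^n(z))\ge n-m. \tag{5.1}$$
This proves the claims about $G\setminus U$.

Taking closures in the sphere, let $L=\bigcap_j\overline{\bigcup_{n\ge j}\tau_n}$. The closure of each tail contains $\infty$, so $L$ is a nested intersection of continua, and hence a continuum. It contains $G\cup\{z_0,\infty\}$.

Conversely, let $z\in L\setminus\{z_0,\infty\}$, and choose $U$ with $z\notin\overline U$. Passing to the limit in (5.1) shows that $z$ escapes and that $z\in\overline{\tau_n}$ for $n\ge m$. For large $n$, the point $z$ lies in some tail of level $n$, which must then be $\tau_n$. So $z\in G$. ∎

The next lemma is a variant of [Re07, Lemma 3.3]. Let $\Omega$ be the unbounded component of $\mathbb C\setminus P$, with hyperbolic distance $d_\Omega$.

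**Lemma 5.3 (Tails are thin).** *Let $X\subset W$ be unbounded and connected, and let $\alpha\subset W$ be an arc from $w$ to $\infty$. Suppose that some $x\in X$ satisfies $|x|\le\min_\alpha|z|$. Then, for every word $u$,*
$$d_\Omega(\phi_u(w),\phi_u(X))\le\frac{2\pi}{\log(|w|/\rho)}.$$

*Proof.* Let $\widetilde W=\log W$, and let $\Sigma$ be the segment from $\log w-2\pi i$ to $\log w+2\pi i$. It suffices to show that $\log X$ meets $\Sigma$. The estimate then follows from the Schwarz–Pick lemma, applied to the map $\Phi:H\to\Omega$ of (2.1).

Suppose otherwise. Since $\widetilde W$ is disjoint from its translates by $\pm2\pi i$, the set $\log X$ misses the curve
$$\Gamma=(\log\alpha-2\pi i)\cup\Sigma\cup(\log\alpha+2\pi i).$$
So does the horizontal ray running left from $\log x$. By (W2), there is thus an arc in $\mathbb C\setminus\Gamma$ that comes from infinity along this ray and returns to infinity within $\widetilde W$. By the Jordan curve theorem, this arc separates the large points of $\widetilde W-2\pi i$ from those of $\widetilde W+2\pi i$. But $\Gamma$ joins them, a contradiction. ∎

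For postsingularly finite maps, a direct proof of the next non-separation statement is given in [PPRS21].

**Proposition 5.4 (Connectedness and non-separation).** *If $s$ is periodic, then $G$ and $\mathbb C\setminus\overline G$ are connected.*

*Proof.* Let $z_0$ be the landing point and $p$ the period of $s$. In this proof, $n$ ranges over large multiples of $p$.

*The set $G$ is connected.* Let $U$ be an open disc about $z_0$. By boundary bumping, the component of $(G\cup\{\infty\})\setminus U$ containing $\infty$ is a nondegenerate continuum. By boundary bumping again, removing $\infty$ from it leaves only unbounded components. Apply a high iterate of $f^p$ to one of these. By Proposition 5.2, we obtain an unbounded connected set $X\subset G$ of remote points.

The connected sets $\phi_{s|n}(X)$ lie in $G$ by Lemma 5.1(a). Fix $x\in X$, and let $z\in G$. By (W2), for large $n$ we can join $f^n(z)$ to $\infty$ in $W$ through points of modulus at least $|x|$. Lemma 5.3 gives $d_\Omega(z,\phi_{s|n}(X))\to0$.

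If $G$ split into two nonempty relatively open sets, then $\phi_{s|n}(X)$ would meet both for large $n$. This is impossible.

*The complement is connected.* Each $\tau_n$ is a Jordan domain on the sphere with $\infty$ on its boundary. Indeed, $\log W$ is such a domain, and the corresponding map $\Phi$ in (2.1) is injective, because $f^{n-1}\circ\Phi$ is a conformal map onto a component of $f^{-1}(\{|z|>\rho'\})$.

Large points of $\overline G$ lie in $\tau_n$, while large points of $\delta$ do not. Let $Y_0$ be the component of $\mathbb C\setminus\overline G$ containing the large points of $\delta$. The complement of $\tau_n$ in the sphere is a closed Jordan domain, so all large points of $\mathbb C\setminus\tau_n$ lie in $Y_0$.

Suppose that $Y$ is another component. Its large points lie in $\tau_n$, so $f^n(z)\to\infty$ within $W$ as $z\to\infty$ in $Y$. It follows that $\partial f^n(Y)\subset f^n(\partial Y)\subset\overline G$, and that $f^n(Y)$ omits the large points of $\delta$. Hence $f^n(Y)\cap Y_0=\emptyset$.

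Fix $a\in Y_0$, and consider
$$v_n(z)=\frac{z-z_0}{(z-a)(f^n(z)-a)}.$$
Both factors of the denominator are bounded away from zero on $\overline Y$, uniformly in $n$. Each $v_n$ tends to zero at infinity in $Y$. By Proposition 5.2, $v_n\to0$ uniformly on $\partial Y$, and hence on $Y$ by the maximum principle. So $Y$ consists of escaping points of the Fatou set. This contradicts $I(f)\subset J$. ∎

*Proof of Theorem 1.2.* Let $A$ be a periodic filament landing at $z_0$, and let $p$ be the minimal period of its address. The required properties follow from Lemma 5.1(b) and Propositions 5.2 and 5.4.

Conversely, any set $A$ as in the theorem lies in one filament $G$, by Lemma 5.1(c). This filament is periodic by property (b). It lands at $z_0$, because $z_0\in\overline G\setminus I(f)$. So sets belonging to different periodic points lie in different filaments, and are disjoint. ∎

## 6. Hairs and filaments

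*Proof of Theorem 1.3.* Let $\gamma$ be a periodic hair. The iterates tend to infinity uniformly on each $\gamma([t,\infty))$. By Lemma 5.1, $\gamma$ lies in a periodic filament $G$. Let $z_0$ be the landing point of $G$.

Suppose that $\gamma(t_j)$ stays away from $z_0$ for some sequence $t_j\to-\infty$. These points escape uniformly by Proposition 5.2. Yet they are mapped into $\gamma([0,1])$ at times tending to infinity, a contradiction. So $\gamma$ lands at $z_0$.

*Claim. Any two arcs $\alpha,\alpha'$ from finite endpoints to $\infty$ in a periodic filament $G$ are nested.*

Both arcs avoid a neighbourhood of the landing point, so they lie in $\tau_n$ for large $n$. By symmetry, assume that $\min_{\alpha'}|f^n|\le\min_\alpha|f^n|$ for infinitely many $n$. Given $z\in\alpha$, apply Lemma 5.3 with $X=f^n(\alpha')$, $w=f^n(z)$ and $u=s|n$. Letting $n\to\infty$ gives $d_\Omega(z,\alpha')=0$, which proves the claim.

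Now let $\gamma,\gamma'$ be periodic hairs in $G$, and fix $t$. Since $\gamma'$ lands at $z_0\notin G$, the claim gives $\gamma([t,\infty))\subset\gamma'([t',\infty))$ for very negative $t'$. By symmetry, the two hairs have the same image. So each periodic filament contains at most one periodic hair.

Finally, let $f$ be criniferous, let $\sigma^ps=s$, and put $g=f^p$. Apply the definition of a criniferous function to a point of $G$. By Lemma 5.1(c), we obtain an arc $\alpha\subset G$ of remote points, from some point $a$ to $\infty$, such that $g(\alpha)$ is again an arc to $\infty$. Uniform escape rules out $\alpha\subset g(\alpha)$. So $g(\alpha)\subsetneq\alpha$ by the claim.

The arcs $\alpha_k=\phi_{s|kp}(\alpha)$ lie in $G$, and $g$ maps $\alpha_{k+1}$ homeomorphically onto $\alpha_k$. They increase with $k$, since $g$ is injective on $G$. Parametrise the part of $\alpha$ from $a$ to $g(a)$ by $[0,1]$, and extend by $g(\gamma(t))=\gamma(t+1)$. This makes $\bigcup_k\alpha_k$ a periodic hair.

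Thus each periodic filament contains exactly one periodic hair, and the two have the same landing point. Now apply Theorem 1.1. ∎

## 7. Landing at hyperbolic sets

*Proof of Theorem 1.4.* Let $K$ be a hyperbolic set, so that $K\subset J$. Periodic points of $K$ are repelling and are covered by Theorem 1.1.

Choose $g=f^q$ and $\eta>0$ with the following property. For each $y\in K$, the map $g$ is injective on $B(y)=\{w:|w-y|\le\eta\}$, and it has a $\frac12$-Lipschitz inverse branch $B(g(y))\to B(y)$ sending $g(y)$ to $y$.

Given $z\in K$, put $z_j=g^j(z)$, and let $\psi_j:B(z_{j+1})\to B(z_j)$ be these branches. Write $\Psi_{j,k}=\psi_j\circ\dots\circ\psi_{k-1}$.

For a given $R\ge R_0$, let $\varepsilon_n$ be the supremum of $|\chi_n(w)-w|$ over $T_{(n+1)q}\cap\bigcup_{y\in K}B(y)$. Then $\varepsilon_n\to0$. For large $n$ we have $\varepsilon_n\le\eta/2$, so $\chi_n\circ\psi_j$ maps $B(z_{j+1})\cap T_{nq}$ into $B(z_j)$. As in (4.2), injectivity of $g$ gives $\chi_{n+1}\circ\psi_j\circ\psi_{j+1}=\psi_j\circ\chi_n\circ\psi_{j+1}$. By induction,
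$$\chi^{k-j}\circ\Psi_{j,k}=(\chi_n\circ\psi_j)\circ\dots\circ(\chi_n\circ\psi_{k-1})\quad\text{on } B(z_k)\cap T_{nq}.$$
Consequently, for $x\in B(z_k)\cap T_{nq}$,
$$|\chi^{k-j}(\Psi_{j,k}(x))-z_j|\le2^{j-k}\eta+2\varepsilon_n. \tag{7.1}$$

First take $R=R_0$. Choose $N\geq1$ such that (7.1) holds for $n=N$ and every disc $B(z_k)$ contains a point $x_k\in g^{-N}(\zeta)$. The latter is possible because $K$ is a compact subset of $J$. Then $\Psi_{0,k}(x_k)=\zeta_{u_k}$ for a word $u_k$ of length $(N+k)q$.

For $0\le j\le k$, consider the block of $u_k$ of length $Nq$ starting at position $jq$. It labels the tail containing $\chi^{k-j}(\Psi_{j,k}(x_k))$. By (7.1), all these points lie in one bounded set. By Lemma 2.1, the words $u_k$ therefore use only a finite set $\mathcal F$ of letters. A subsequence of $(u_k)$ converges to a bounded address $s$.

Now enlarge $R$ so that $R\ge|\zeta_F|$ for all $F\in\mathcal F$. Then $r_{|u|}(\zeta_{uF})=\zeta_u$ for $F\in\mathcal F$. Fix a large $n$, let $k$ be a much larger index in the subsequence, and put $i=k+N-n$. We have $\Psi_{i,k}(x_k)\in B(z_i)\cap T_{nq}$, so (7.1) gives
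$$|\zeta_{s|nq}-z|=|\chi^i(\zeta_{u_k})-z|\le2^{-i}\eta+2\varepsilon_n.$$
Letting $k\to\infty$ and then $n\to\infty$ shows that $\zeta_{s|nq}\to z$. By Lemma 4.1(c), the full sequence $\zeta_{s|n}$ converges to $z$. So $G_s$ lands at $z$. ∎
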